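\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}

\title{Efremov's property and sparse almost disjoint families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Banach space has Efremov's property ($\EE$) if weak$^*$-closures of bounded convex subsets of its dual are obtained by taking limits of sequences. Avil\'es, Mart\'inez-Cervantes and Rodr\'iguez proved that, under the Continuum Hypothesis, the Johnson-Lindenstrauss space of a maximal almost disjoint family can have this property and can also fail it. We give a short, self-contained proof. The main point is that a growth condition on the members of the family already implies ($\EE$), so that the family can be built without looking at the Banach space.
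\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space, let $B\sub X^*$ be bounded and let $x^*$ lie in the weak$^*$-closure of~$B$. One says that $X$ has
\begin{enumerate}
\item[(i)] \emph{weak$^*$-angelic dual} if, in this situation, some sequence in $B$ is always weak$^*$-convergent to~$x^*$;
\item[(ii)] \emph{Efremov's property} ($\EE$) if such a sequence exists whenever $B$ is convex;
\item[(iii)] \emph{Corson's property} ($\CC$) if, whenever $B$ is convex, a countable part of $B$ already has $x^*$ in its weak$^*$-closure.
\end{enumerate}
Each condition implies the next. The second one comes from Efremov's thesis~\cite{efr}. The Johnson-Lindenstrauss space $JL_2(\FF)$ of an infinite maximal almost disjoint (MAD) family~$\FF$ satisfies (iii) but not~(i), and Plichko and Yost \cite[p.~352]{pli-yos} asked whether it satisfies~(ii). A positive answer was claimed in~\cite{pli}. Avil\'es, Mart\'inez-Cervantes and Rodr\'iguez~\cite{amr} found a gap in that argument and proved the following theorem: \emph{under the Continuum Hypothesis} (CH), \emph{there are MAD families $\FF_+$ and $\FF_-$ such that $JL_2(\FF_+)$ has property~$(\EE)$ and $JL_2(\FF_-)$ does not.} Our purpose is to give a simpler proof of it.

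Most of the work in~\cite{amr}, which is the only proof we know of, concerns~$\FF_+$. That family is built together with the convergent sequences. The recursion enumerates sequences in the duals of all the intermediate spaces, embeds these duals into one another, and carries along a growing list of ``semi-summable'' sequences of finitely supported functionals, to which each new set must be adapted. Property ($\EE$) is then deduced using the countable tightness of the dual ball, taken from~\cite{mar}.

None of these devices is needed. Call a family \emph{sparse} if, for any prescribed rate of growth, all but countably many of its members grow at that rate. Under CH a sparse MAD family is obtained in a few lines. We show in ZFC that \emph{$JL_2(\FF)$ has property $(\EE)$ for every sparse almost disjoint family~$\FF$}. Mazur's theorem provides functionals which are uniformly small on the unit vectors of~$c_0$. By dominated convergence, a sequence of such functionals tends to zero at all but countably many members of~$\FF$. A diagonal argument (Lemma~\ref{lem:diagonal}) then removes the exceptions.

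The observation that averages of functionals do not see very thin sets is already at the heart of \cite[Lemma~3.3]{amr}. Sparse families are close relatives of the MAD families whose enumerations form a scale, a known product of CH (see e.g.~\cite{mil}). Letting a countable set of bad coordinates appear and diagonalizing against it afterwards is a familiar pattern, for instance from Noble's theorem that $\Sigma$-products of first countable spaces are Fr\'echet-Urysohn~\cite{nob}. Our contribution is the criterion above and its proof. For $\FF_-$ we claim no new idea: we use the diagonalization of \cite[Section~4]{amr} in condensed form (compare the Shelah-Stepr\=ans families studied in~\cite{bghr}).

Section~\ref{sec:prelim} contains the notation and one elementary fact about the dual of $JL_2(\FF)$. The two halves of the theorem are proved in Sections~\ref{sec:with} and~\ref{sec:without}. Section~\ref{sec:further}, on which they do not depend, shows that our family $\FF_+$ also satisfies the finer statement about arithmetic means in \cite[Theorem~3.4]{amr}.

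\section{Preliminaries}\label{sec:prelim}

Scalars are real, $\N=\{1,2,\dots\}$, and finite sets count as countable. Besides first principles we use only dominated convergence for series and Mazur's theorem: the weak closure and the norm closure of a convex subset of a Banach space coincide.

A family $\FF$ of infinite subsets of $\N$ is \emph{almost disjoint} if any two of its members are almost disjoint, that is, have finite intersection. It is \emph{MAD} if, moreover, every infinite subset of $\N$ has infinite intersection with some member. We write $\chi_A$ for the characteristic function of $A\sub\N$ and $e_j:=\chi_{\{j\}}$. Given an almost disjoint family~$\FF$, the space $JL_2(\FF)$ of~\cite{joh-lin} is obtained by completing the linear span of $c_0\cup\{\chi_A:A\in\FF\}$ under the norm
$$
\Big\|x+\sum_{r=1}^k c_r\chi_{A_r}\Big\|:=\max\Big\{\Big\|x+\sum_{r=1}^k c_r\chi_{A_r}\Big\|_\infty,\ \Big(\sum_{r=1}^k c_r^2\Big)^{1/2}\Big\},
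$$
where $x\in c_0$ and $A_1,\dots,A_k\in\FF$ are distinct. We call the vectors $e_j$ ($j\in\N$) and $\chi_A$ ($A\in\FF$) the \emph{generators}. They span a dense subspace, so on bounded subsets of the dual the weak$^*$-topology is that of pointwise convergence on the generators.

The next lemma is the only part of the well-known description of the dual that we need.

\begin{lem}\label{lem:dual}
If $x^*\in JL_2(\FF)^*$, then $\sum_j|x^*(e_j)|\leq\|x^*\|$, and
\begin{equation}\label{eq:sum}
x^*(\chi_A)=\sum_{j\in A}x^*(e_j)
\end{equation}
for all but countably many $A\in\FF$.
\end{lem}

\begin{proof}
The inequality holds because $JL_2(\FF)$ contains $c_0$ isometrically. The difference of the two sides of~\eqref{eq:sum} is $d_A:=\lim_m x^*(\chi_{A\setminus[1,m]})$. If $A_1,\dots,A_k\in\FF$ are distinct and $m$ is large, the sets $A_r\setminus[1,m]$ are disjoint, so every signed sum of their characteristic functions has norm~$\sqrt{k}$. Hence $\sum_{r=1}^k|d_{A_r}|\leq\sqrt{k}\,\|x^*\|$. It follows that, for each $\eps>0$, only finitely many $A\in\FF$ satisfy $|d_A|>\eps$.
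\end{proof}

Both MAD families will come from the same procedure. Let $(\DD_\alpha)_{\alpha<\omega_1}$ be collections of infinite subsets of~$\N$. Start with a partition of $\N$ into infinitely many infinite sets. At step $\alpha<\omega_1$, add one member of $\DD_\alpha$ which is almost disjoint from all the sets present so far; if there is no such member, add nothing. The outcome is an infinite almost disjoint family, which we call a \emph{greedy family} for~$(\DD_\alpha)$. At each step only countably many sets are present.

\section{Johnson-Lindenstrauss spaces with property ($\EE$)}\label{sec:with}

We first define sparse families and obtain a maximal one from CH. After that, CH plays no role in this section.

\begin{defi}
Given $f:\N\to\N$, an infinite set $\{a_1<a_2<\dots\}\sub\N$ is \emph{$f$-sparse} if $a_{k+1}>f(a_k)$ for all large~$k$. An almost disjoint family is \emph{sparse} if, for every $f:\N\to\N$, all but countably many of its members are $f$-sparse.
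\end{defi}

\begin{lem}\label{lem:sparse}
Under CH, there is an infinite sparse MAD family.
\end{lem}

\begin{proof}
List all functions from $\N$ to $\N$ as $(f_\alpha)_{\alpha<\omega_1}$ and all infinite subsets of $\N$ as $(M_\alpha)_{\alpha<\omega_1}$. Let $\DD_\alpha$ consist of the infinite subsets of $M_\alpha$ which are $f_\beta$-sparse for every $\beta\leq\alpha$. It is nonempty: list these countably many functions as $g_1,g_2,\dots$ and pick $a_1<a_2<\dots$ in $M_\alpha$ with $a_{k+1}>\max_{i\leq k}g_i(a_k)$.

A greedy family $\FF$ for $(\DD_\alpha)$ is sparse, since every set added from step $\beta$ on is $f_\beta$-sparse. If some $M_\alpha$ were almost disjoint from all members of~$\FF$, then an infinite subset of $M_\alpha$ would have been added at step~$\alpha$, which is absurd. So $\FF$ is MAD.
\end{proof}

The following lemma allows us to pass from countably many exceptions to none.

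\begin{lem}\label{lem:diagonal}
Let $\rho$ and $\varphi_\gamma$ $(\gamma\in\Gamma)$ be non-negative functions on a set~$T$. Call a sequence $(t_n)$ in $T$ \emph{flat} if $\rho(t_n)\to0$, and call $\gamma\in\Gamma$ an \emph{exception} for it if $\varphi_\gamma(t_n)\not\to0$. Suppose that:
\begin{enumerate}
\item[(a)] for every finite $H\sub\Gamma$ and every $\eps>0$ there is $t\in T$ with $\rho(t)<\eps$ and $\varphi_\gamma(t)<\eps$ for all $\gamma\in H$;
\item[(b)] every flat sequence has only countably many exceptions.
\end{enumerate}
Then some flat sequence has no exceptions.
\end{lem}

\begin{proof}
For $i=1,2,\dots$ we choose a sequence $(t_{i,n})_{n\in\N}$ with $\rho(t_{i,n})<1/(i+n)$, in such a way that the sets $E_i$ of exceptions of these sequences are pairwise disjoint. This is possible because, by~(b), $E_1\cup\dots\cup E_{i-1}$ is the union of an increasing sequence of finite sets~$H_n$, and we can get $t_{i,n}$ from~(a) with $H=H_n$ and $\eps=1/(i+n)$.

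Arranged as a single sequence, the whole array $(t_{i,n})_{(i,n)\in\N^2}$ is flat. By~(b), its set $E$ of exceptions is the union of an increasing sequence of finite sets~$K_k$. Since the $E_i$ are disjoint, for each $k$ there is $i(k)\geq k$ with $E_{i(k)}\cap K_k=\emptyset$. Hence there is $n(k)$ such that $s_k:=t_{i(k),n(k)}$ satisfies
$$
\varphi_\gamma(s_k)<1/k\quad\text{for all }\gamma\in K_k.
$$
Thus $\varphi_\gamma(s_k)\to0$ for $\gamma\in E$. The pairs $(i(k),n(k))$ eventually leave every finite subset of~$\N^2$, so $(s_k)$ is flat and $\varphi_\gamma(s_k)\to0$ for $\gamma\notin E$ as well.
\end{proof}

\begin{theo}\label{theo:criterion}
If $\FF$ is a sparse almost disjoint family, then $JL_2(\FF)$ has property~$(\EE)$.
\end{theo}

\begin{proof}
After a translation, we have to find a weak$^*$-null sequence in a given bounded convex set $C\sub JL_2(\FF)^*$ with $0\in\overline{C}^{w^*}$. Define $Q:JL_2(\FF)^*\to c_0$ by $Qx^*:=(x^*(e_j))_{j\in\N}$. We apply Lemma~\ref{lem:diagonal} with $T=C$, $\Gamma=\FF$ and
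$$
\rho(x^*):=\|Qx^*\|_\infty,\qquad\varphi_A(x^*):=|x^*(\chi_A)|.
$$
A flat sequence without exceptions tends to zero at every generator, and so it is weak$^*$-null. It remains to check the two hypotheses.

(a) Given a finite $H\sub\FF$ and $\eps>0$, the set
$$
C':=\{x^*\in C:\ |x^*(\chi_A)|<\eps\text{ for all }A\in H\}
$$
is convex and $0\in\overline{C'}^{w^*}$. The operator $Q$ is weak$^*$-to-weak continuous, because $\langle c,Qx^*\rangle=x^*(\sum_jc_je_j)$ for $c\in\ell_1$. So $0$ is in the weak closure of~$Q(C')$, and Mazur's theorem gives $x^*\in C'$ with $\|Qx^*\|_\infty<\eps$.

(b) Let $(x_n^*)$ be flat and put $w(j):=\sup_n|x_n^*(e_j)|$. Then $w\in c_0$, being the uniform limit of the elements $\max_{n\leq N}|Qx_n^*|$ of~$c_0$. Choose $f:\N\to\N$ such that $w(j)\leq2^{-m}$ whenever $j>f(m)$. All but countably many $A\in\FF$ are $f$-sparse and satisfy~\eqref{eq:sum} for every~$x_n^*$. For such a set $A=\{a_1<a_2<\dots\}$ we have $w(a_{k+1})\leq2^{-a_k}$ for large~$k$, so $\sum_{j\in A}w(j)<\infty$. By dominated convergence, $x_n^*(\chi_A)=\sum_{j\in A}x_n^*(e_j)\to0$.
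\end{proof}

Lemma~\ref{lem:sparse} and Theorem~\ref{theo:criterion} give the first half of the theorem.

\begin{cor}[{\cite[Corollary~3.5]{amr}}]\label{cor:with}
Assume CH. Then $JL_2(\FF_+)$ has property~$(\EE)$ for some infinite MAD family~$\FF_+$.
\end{cor}

\section{A Johnson-Lindenstrauss space failing property ($\EE$)}\label{sec:without}

This time the greedy procedure is asked for large sets instead of thin ones. As in~\cite{amr}, the convex set that witnesses the failure of ($\EE$) is the convex hull of the coordinate functionals~$e_j^*$. These have norm one, since the norm of $JL_2(\FF)$ dominates the supremum norm.

\begin{theo}[{\cite[Theorem~4.4]{amr}}]\label{theo:without}
Assume CH. Then $JL_2(\FF_-)$ fails property~$(\EE)$ for some infinite MAD family~$\FF_-$.
\end{theo}

\begin{proof}
List all sequences of finitely supported probability measures on $\N$ as $(\mu^\alpha_n)_{n\in\N}$, $\alpha<\omega_1$. Let $\DD_\alpha$ consist of the infinite sets $A\sub\N$ with $\mu^\alpha_n(A)\not\to0$, and let $\FF_-$ be a greedy family for~$(\DD_\alpha)$. We claim that $\FF_-\cap\DD_\alpha\neq\emptyset$ for every~$\alpha$.

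Suppose that this fails for~$\alpha$. Let $A_1,A_2,\dots$ be the sets present when step $\alpha$ begins, and let $B_k:=A_1\cup\dots\cup A_k$. Then $\lim_n\mu_n^\alpha(B_k)=0$, so we can pick $n_k\geq k$ with $\mu^\alpha_{n_k}(B_k)<1/2$. The set
$$
A:=\bigcup_{k\in\N}\big(\supp\mu^\alpha_{n_k}\setminus B_k\big)
$$
has finite intersection with every~$A_m$, and $\mu^\alpha_{n_k}(A)>1/2$ for all~$k$. It is infinite, because it is contained in no $B_k$ and these sets increase to~$\N$. So $A\in\DD_\alpha$, and some member of $\DD_\alpha$ was added at step~$\alpha$, a contradiction.

Applied to the Dirac measures at the points of an infinite set, the claim shows that $\FF_-$ is MAD. Now let $C:=\co\{e_j^*:j\in\N\}$. Each element of $C$ acts on the vectors $\chi_A$ as a finitely supported probability measure, so by the claim no sequence in $C$ is weak$^*$-null. However, $0\in\overline{C}^{w^*}$. Indeed, since $\FF_-$ is infinite and almost disjoint, the supports of finitely many generators never cover~$\N$, and so some $e_j^*$ vanishes at all of them.
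\end{proof}

\section{Further remarks on sparse families}\label{sec:further}

In~\cite{amr}, Corollary~\ref{cor:with} is derived from a statement about arithmetic means. We did not need it, but it too holds for every sparse family, by a second application of Lemma~\ref{lem:diagonal}. Together with Lemma~\ref{lem:sparse}, the next result gives \cite[Theorem~3.4]{amr}.

\begin{theo}\label{theo:means}
Let $\FF$ be a sparse almost disjoint family. If $0$ is a weak$^*$-cluster point of a bounded sequence $(x_n^*)$ in $JL_2(\FF)^*$, then the arithmetic means of some subsequence are weak$^*$-null.
\end{theo}

\begin{proof}
We may assume that $\|x_n^*\|\leq1$ for all~$n$. Call $R\sub\N$ a \emph{run} if it has finite cardinality $r\geq1$, $\min R\geq r$, and there are pairwise disjoint finite sets $I_n\sub[r,\infty)$, $n\in R$, with $\sum_{j\notin I_n}|x_n^*(e_j)|\leq1/r$. Fix such sets for each run~$R$, let $J_R$ be their union, and put $p_R(x):=\sum_{n\in R}|x_n^*(x)|$. A set with at most one point in $J_R$ meets at most one~$I_n$. Therefore
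\begin{equation}\label{eq:run}
\sum_{n\in R}\sum_{j\in A}|x_n^*(e_j)|\leq2\quad\text{whenever }|A\cap J_R|\leq1.
\end{equation}
In particular, $p_R(e_j)\leq2$ for all~$j$. We apply Lemma~\ref{lem:diagonal} to the set $T$ of all runs, with $\Gamma=\FF$, $\rho(R):=1/|R|$ and $\varphi_A(R):=\max\{p_R(\chi_A)-2,\,0\}$.

(a) Fix a finite $H\sub\FF$ and $r>1/\eps$, and set $n_0=m_0=r$. For $l=1,\dots,r$, use the cluster point to choose $n_l>n_{l-1}$ such that
$$
\sum_{j<m_{l-1}}|x^*_{n_l}(e_j)|\leq\frac1{2r}\qquad\text{and}\qquad|x^*_{n_l}(\chi_A)|\leq\frac1r\quad\text{for all }A\in H,
$$
and then choose $m_l>m_{l-1}$ with $\sum_{j\geq m_l}|x^*_{n_l}(e_j)|\leq1/(2r)$. The intervals $[m_{l-1},m_l)$ show that $R:=\{n_1,\dots,n_r\}$ is a run. It satisfies $\rho(R)<\eps$ and $\varphi_A(R)=0$ for $A\in H$.

(b) Let $(R_k)$ be runs with $|R_k|\to\infty$. As $J_{R_k}\sub[|R_k|,\infty)$, each $m\in\N$ belongs to $J_{R_k}$ for only finitely many~$k$. Let $f(m)$ be an upper bound for those sets. An $f$-sparse set has at most one point in $J_{R_k}$ once $k$ is large. By \eqref{eq:sum} and~\eqref{eq:run}, all but countably many $A\in\FF$ satisfy $\varphi_A(R_k)=0$ for large~$k$.

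The lemma gives runs $R_k$ such that $|R_k|\to\infty$ and $L(x):=\sup_kp_{R_k}(x)<\infty$ for every generator~$x$. Passing to a subsequence, we may assume that $|R_k|\geq k$ and $\max R_k<\min R_{k+1}$. Enumerate $\bigcup_kR_k$ as $q_1<q_2<\dots$. If $q_N\in R_k$, then $N\geq1+k(k-1)/2\geq k^2/4$, and so
$$
\frac1N\sum_{i=1}^N|x^*_{q_i}(x)|\leq\frac{kL(x)}{N}\leq\frac{4L(x)}{k}
$$
for every generator~$x$. Since $k\to\infty$ as $N\to\infty$, the arithmetic means of $(x^*_{q_i})$ are weak$^*$-null.
\end{proof}

It is asked in~\cite{amr} whether $\FF_+$ and $\FF_-$ exist in ZFC, and we do not settle this. Sparseness alone cannot do so. For an infinite set $A\sub\N$, let $g_A(m)$ be the second element of $A\cap[m,\infty)$. If $f$ is increasing and $A$ is $f$-sparse, then $g_A(m)>f(m)$ for all large~$m$. Hence any $\aleph_1$ members of a sparse family yield a dominating set of functions. As infinite MAD families are uncountable, the conclusion of Lemma~\ref{lem:sparse} implies that the dominating number $\mathfrak{d}$ equals~$\aleph_1$.

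\end{document}
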